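\documentclass{amsart}
\usepackage{amssymb}
\title{Syzygies of Products and Powers of Polymatroidal Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{conjecture}[proposition]{Conjecture}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}
\newtheorem*{thme}{Theorem E}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\HS}{HS}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ass}{Ass}

\begin{document}

\begin{abstract}
The multidegrees of the $i$-th syzygies of a monomial ideal $I$ generate its $i$-th homological shift ideal $\HS_i(I)$. For polymatroidal $I$, Ficarra and Lu conjectured that $\bigoplus_k\HS_i(I^k)$ is generated over the Rees algebra in degrees at most $i$, and that the associated primes of $\HS_i(I^k)$ increase with $k$ once $k\geq i$.

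We prove both conjectures, with $i$ replaced by the sharp bound $\min(i,d)$, where $d$ is the degree of $I$. We also show that all syzygies of a product of polymatroidal ideals are sums of products of syzygies of the factors. This follows from the fact that identifying variables is surjective on the syzygies of a polymatroidal ideal.
\end{abstract}
\maketitle

\section*{Introduction}

Fix a monomial ideal $I$ and its minimal multigraded free resolution. The shifts in the $i$-th step of the resolution generate a monomial ideal $\HS_i(I)$, the $i$-th homological shift ideal of $I$ (see~\cite{hmrz}). Suppose that $I$ is polymatroidal, i.e., that the exponents of its generators are the bases of a discrete polymatroid. Then each non-zero $\HS_i(I)$ is polymatroidal as well. This was proved for matroids by S. Bayati in~\cite{bayati}, and in general by Y. Cid-Ruiz, J. Matherne and A. Shapiro in~\cite{cms}.

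The next question is how these ideals change along the powers of $I$. To study it, A. Ficarra and A. Qureshi introduced in~\cite{fq} the homological shift algebras, built from the ideals $\HS_i(I^k)$. In~\cite{fl}, Ficarra and D. Lu conjectured that for polymatroidal $I$ the $i$-th of these is generated in degrees at most $i$ as a module over the Rees algebra. They also conjectured that the sets of associated primes of the $\HS_i(I^k)$ form an increasing chain for $k\geq i$. They proved both statements for $i=1$, and for all $i$ in several families of ideals. Other related results are the persistence of the associated primes of the powers $I^k$ themselves (\cite{hrv}, \cite{hq}), and the study in~\cite{chl} of the socles of powers, which correspond to the last step of the resolution. As far as we know, both conjectures were open for every $i\geq2$.

We prove the two conjectures, with a smaller bound that is best possible (Theorems A and B). We also show that the first one is a special case of a statement about products of different ideals (Theorem C), which in turn comes from a statement about the syzygies and not only their degrees (Theorem D).

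A small example shows what to expect. Let $I=(x_1x_2,x_1x_3,x_2x_3)$. In the Koszul complex, with exterior variables $\xi_1,\xi_2,\xi_3$, the first syzygies of $I$ are spanned by
$$z=x_2x_3\,\xi_1-x_1x_3\,\xi_2\qquad\text{and}\qquad z'=x_1x_3\,\xi_2-x_1x_2\,\xi_3,$$
and $I$ has no second syzygies. The square $I^2$ has one, and it is the product
$$zz'=x_1x_2x_3\,(x_3\,\xi_1\xi_2-x_2\,\xi_1\xi_3+x_1\,\xi_2\xi_3).$$
Suppose we knew that all syzygies of $I^k$ are sums of such products, with one factor from each copy of $I$. In homological degree $i$ at most $i$ of the factors can involve the $\xi$'s, and the others are just generators of $I$. So nothing new could appear after the $i$-th power.

To prove that products suffice, we write the factors in disjoint sets of variables, where the claim is the K\"unneth formula, and then identify variables two at a time. Setting $x_e=x_f$ projects the exponents along a root of $GL_n$. That such a projection is surjective on the lattice points of a base polytope is classical in combinatorial optimization, and Q. Gashi proved it in~\cite{gashi} by turning it into a vanishing result for the kernel of a restriction map. We use the same device for all syzygies at once (Theorem E). If $I'$ is the image of $I$, there is an exact sequence
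$$0\longrightarrow N\longrightarrow I/(x_e-x_f)I\longrightarrow I'\longrightarrow0,$$
and we show that $N$ is a direct sum of polymatroidal ideals in fewer variables. The vanishing we need then follows by comparing degrees.

The paper is arranged as follows. Section 1 fixes notation and states Theorems A through E. Section 2 recalls some facts about polymatroids and describes the shifts by linear inequalities. In Section 3 we compute the module $N$. We use this in Section 4 to prove Theorem E, and we deduce D from E and C from D. The last section contains the proofs of Theorems A and B, and examples showing that the bound $\min(i,d)$ cannot be lowered.

\section{Set Up and Main Results}\label{setup}

Let $K$ be any field, let $E$ be a set with $n\geq1$ elements, and put $S=K[x_e:e\in E]$. For $a\in\Z^E$ and $A\subseteq E$ we write $a(A)=\sum_{e\in A}a_e$, and $\one_A$ stands for the indicator vector of $A$. The blocks of a partition are always non-empty.

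A function $\rho:2^E\to\Z$ is \emph{submodular} if $\rho(A\cap A')+\rho(A\cup A')\leq\rho(A)+\rho(A')$ for all $A,A'$. If also $\rho(\varnothing)=0$, we put
$$B(\rho)=\{a\in\Z^E: a(E)=\rho(E),\ a(A)\leq\rho(A)\text{ for all }A\subseteq E\}.$$
If moreover $\rho$ is non-decreasing, we call it a \emph{rank function}. In this case $B(\rho)\subseteq\N^E$, and
$$I_\rho=(x^a:a\in B(\rho))\subseteq S$$
is the \emph{polymatroidal ideal} with rank function $\rho$ (see~\cite{hh}). Its \emph{degree} is $d=\rho(E)$. For $A\subseteq E$ we let $c(A)$ be the largest number of blocks in a partition $A=A_1\sqcup\dots\sqcup A_p$ with $\sum_j\rho(A_j)=\rho(A)$. This is the number of connected components of the polymatroid restricted to $A$, and $c(\varnothing)=0$.

For a monomial ideal $I$, the space $\Tor_i^S(K,I)$ is graded by $\N^E$, and one defines
$$\HS_i(I)=\bigl(x^a:\Tor^S_i(K,I)_a\neq0\bigr).$$
The conjectures mentioned in the Introduction can be stated as follows.

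\begin{conjecture}\label{conj}\emph{(Ficarra and Lu, \cite{fl})} Let $I$ be polymatroidal and let $k\geq i\geq1$. Then
\begin{itemize}
\item[(i)] $\HS_i(I^{k+1})=I\cdot\HS_i(I^k)$;
\item[(ii)] $\Ass\bigl(S/\HS_i(I^k)\bigr)\subseteq\Ass\bigl(S/\HS_i(I^{k+1})\bigr)$.
\end{itemize}
\end{conjecture}

Our first two results prove Conjecture \ref{conj}. In both, $I=I_\rho$ has degree $d\geq1$, we fix $i\geq1$, and we put $k_0=\min(i,d)$.

\begin{thma}
Let $k\geq k_0$. If $i>n-c(E)$, then $\HS_i(I^k)=0$. Otherwise $\HS_i(I^k)$ is the polymatroidal ideal with rank function
$$A\longmapsto k\rho(A)+\min\bigl(i,\,|A|-c(A)\bigr).$$
In either case $\HS_i(I^{k+1})=I\cdot\HS_i(I^k)$.
\end{thma}

\begin{thmb}
For every $k\geq k_0$ we have $\HS_i(I^{k+1}):I=\HS_i(I^k)$ and
$$\Ass\bigl(S/\HS_i(I^k)\bigr)\subseteq\Ass\bigl(S/\HS_i(I^{k+1})\bigr).$$
This inclusion is an equality for $k\geq k_0+n-1$.
\end{thmb}

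For each $i$ and $d$ there is an ideal for which the threshold $k_0$ cannot be lowered in either theorem (see Section \ref{sharp}).

Now let $I_1,\dots,I_k\subseteq S$ be arbitrary polymatroidal ideals. For $T\subseteq[k]=\{1,\dots,k\}$ write $I_T=\prod_{j\in T}I_j$.

\begin{thmc}
For $k\geq i\geq1$ we have
$$\HS_i(I_1\cdots I_k)=\sum_{T\subseteq[k],\ |T|=i}\HS_i(I_T)\cdot I_{[k]\setminus T}.$$
\end{thmc}

Taking all the factors equal gives part (i) of Conjecture \ref{conj} again.

To state the result behind Theorem C, we compute $\Tor^S(K,I)$ as the homology of the Koszul complex $I\otimes_K\bigwedge K^E$. Here $K^E$ has basis $(\xi_e)_{e\in E}$, the element $\xi_e$ has the same multidegree as $x_e$, and the differential is the $S$-linear derivation with $\xi_e\mapsto x_e$. Multiplication in the algebra $S\otimes_K\bigwedge K^E$ then induces a product
$$\Tor^S_p(K,I)\otimes_K\Tor^S_q(K,J)\longrightarrow\Tor^S_{p+q}(K,IJ)$$
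for any two ideals $I$ and $J$.

\begin{thmd}
For every $i\geq0$ the product map
$$\bigoplus_{i_1+\dots+i_k=i}\Tor^S_{i_1}(K,I_1)\otimes\dots\otimes\Tor^S_{i_k}(K,I_k)\longrightarrow\Tor^S_i(K,I_1\cdots I_k)$$
is surjective.
\end{thmd}

In particular, for polymatroidal $I$, the algebra $\bigoplus_{k\geq0}\Tor^S(K,I^k)$ is generated by its piece with $k=1$. For $i=1$ and equal factors, Theorem D amounts to the theorem of J. Herzog, T. Hibi and M. Vladoiu that $I$ is of fiber type (see~\cite{hhv}). When the factors are generated by linear forms, the resolution of the product was constructed by A. Conca and M. Tsakiris in~\cite{ct}.

Finally, let $\varphi:E\to E'$ be a surjective map and put $S'=K[x_{e'}:e'\in E']$. Let $I'$ be the image of $I$ under the homomorphism $S\to S'$ given by $x_e\mapsto x_{\varphi(e)}$. Sending also $\xi_e$ to $\xi_{\varphi(e)}$, we get a map of Koszul complexes. Write $\varphi_*$ for the induced map on homology.

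\begin{thme}
If $I$ is polymatroidal, then $\varphi_*:\Tor^S_i(K,I)\to\Tor^{S'}_i(K,I')$ is surjective for every $i\geq0$.
\end{thme}

\section{Some facts about polymatroids}

We begin with the standard results on submodular functions that we need.

\begin{proposition}\label{standard}\emph{(cf.~\cite{edmonds} and~\cite{fujishige}, \S\S2--3)} Let $\rho,\sigma:2^E\to\Z$ be submodular, with $\rho(\varnothing)=\sigma(\varnothing)=0$.
\begin{itemize}
\item[a)] For each $A\subseteq E$ there is $a\in B(\rho)$ with $a(A)=\rho(A)$.
\item[b)] $B(\rho)+B(\sigma)=B(\rho+\sigma)$.
\item[c)] Let $l\leq u$ be vectors in $\Z^E$. There is $a\in B(\rho)$ with $l\leq a\leq u$ if and only if $l(A)\leq\rho(A)$ and $u(E\setminus A)\geq\rho(E)-\rho(A)$ for all $A$.
\item[d)] For $a\in\Z^E$, the sets $G\subseteq E$ with $a-\one_G\in B(\rho)$ are the bases of a matroid, if there are any.
\item[e)] Let $\theta:2^E\to\Z$ be submodular, with $\theta(\varnothing)\leq0$. Define $\widehat\theta(A)$ to be the minimum of $\sum_j\theta(A_j)$ over all partitions $A=A_1\sqcup\dots\sqcup A_p$, so that $\widehat\theta(\varnothing)=0$. Then $\widehat\theta$ is submodular.
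\end{itemize}
\end{proposition}

By b), $I_\rho I_\sigma=I_{\rho+\sigma}$ for rank functions $\rho$ and $\sigma$. The function $\widehat\theta$ is the \emph{Dilworth truncation} of $\theta$. Note that $a(A)\leq\widehat\theta(A)$ holds for all $A$ if and only if $a(A)\leq\theta(A)$ holds for all non-empty $A$.

\begin{proposition}\label{known}
Let $I$ be a polymatroidal ideal of degree $d$.
\begin{itemize}
\item[a)] \emph{(cf.~\cite{ht} and~\cite{ch})} The ideal $I$ has a $d$-linear resolution, i.e., $\Tor_i^S(K,I)$ is concentrated in total degree $d+i$ for each $i$.
\item[b)] \emph{(cf.~\cite{fujishige}, \S3.1, and~\cite{gashi}, Theorem B)} For a surjection $\varphi:E\to E'$, the ideal $I'\subseteq S'$ is polymatroidal of degree $d$.
\end{itemize}
\end{proposition}

For the rest of this section $I=I_\rho$ has degree $d$. For $b\in\N^E$ and $A\subseteq E$ put
$$\delta_b(A)=d-\rho(A)-b(E\setminus A).$$
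The function $-\delta_b$ is submodular. Proposition \ref{standard}, part c), with $l=0$ and $u=b$, gives
\begin{equation}\label{member}
x^b\in I\iff\delta_b(A)\leq0\text{ for all }A\subseteq E.
\end{equation}
Suppose that the maximum of $\delta_b$ is $1$. By submodularity, the sets where it is attained are closed under unions. We write $H(b)$ for the largest of them. Adding $1$ to the coordinate $b_g$ lowers $\delta_b(A)$ by $1$ if $g\notin A$, and does not change it if $g\in A$. So in this case
\begin{equation}\label{step}
x_gx^b\in I\iff g\notin H(b).
\end{equation}

The next lemma is the usual cancellation property of integrally closed ideals.

\begin{lemma}\label{cancel}
If $J$ is polymatroidal, then $IJ:I=J$.
\end{lemma}
\begin{proof}
Write $J=I_\sigma$ and suppose that $x^bI\subseteq IJ=I_{\rho+\sigma}$. Given $A$, choose $a\in B(\rho)$ with $a(A)=\rho(A)$. By (\ref{member}),
$$(a+b)(E\setminus A)\geq\rho(E)-\rho(A)+\sigma(E)-\sigma(A).$$
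Since $a(E\setminus A)=\rho(E)-\rho(A)$, we get $b(E\setminus A)\geq\sigma(E)-\sigma(A)$. This holds for all $A$, so $x^b\in J$. The other inclusion is clear.
\end{proof}

We can now describe the shifts. For $i\geq1$ put $\gamma_i(A)=\min(i,|A|-1)$. This function is concave in $|A|$, hence submodular, and $\gamma_i(\varnothing)=-1$.

\begin{lemma}\label{shifts}
Let $i\geq1$. The minimal generators of $\HS_i(I)$ are the monomials $x^a$, where $a\in\Z^E$ satisfies
\begin{equation}\label{ineq}
a(E)=d+i\quad\text{and}\quad a(A)\leq\rho(A)+\gamma_i(A)\text{ for all non-empty }A\subseteq E.
\end{equation}
Let $\tau$ be the Dilworth truncation of $\rho+\gamma_i$. If $\tau(E)=d+i$, then $\tau$ is a rank function and $\HS_i(I)=I_\tau$. Otherwise $\HS_i(I)=0$.
\end{lemma}
\begin{proof}
Any solution of (\ref{ineq}) is non-negative, because $a(E\setminus\{g\})\leq d+i$ for each $g$. By Proposition \ref{known}, part a), we therefore only need to look at $a\in\N^E$ with $a(E)=d+i$.

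Let $\mathcal G$ be the family of sets $G$ with $a-\one_G\in B(\rho)$. In multidegree $a$, the term of the Koszul complex in homological degree $i+1$ is zero, and the term in homological degree $i$ has a basis indexed by $\mathcal G$. The differential is the simplicial boundary map. So $\Tor_i^S(K,I)_a$ is the space of reduced simplicial $(i-1)$-cycles supported on $\mathcal G$. If $\mathcal G$ is non-empty, this is the top homology of a matroid complex, by Proposition \ref{standard}, part d). That homology is non-zero exactly when the matroid has no coloop (see~\cite{bjorner}).

Thus $\Tor_i^S(K,I)_a\neq0$ if and only if each $g\in E$ is missed by some member of $\mathcal G$. Equivalently, for each $g$ there is $b\in B(\rho)$ with $a-\one_{E\setminus\{g\}}\leq b\leq a$. By Proposition \ref{standard}, part c), this says that
$$a(A)\leq\rho(A)+|A\setminus\{g\}|\quad\text{and}\quad a(A)\leq\rho(A)+i$$
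for all $A$ and $g$, which is (\ref{ineq}).

The system (\ref{ineq}) can be rewritten as $a(E)=d+i$ and $a(A)\leq\tau(A)$ for all $A$. We always have $\tau(E)\leq d+i$, and if the inequality is strict there are no solutions. If $\tau(E)=d+i$, the set of solutions is $B(\tau)$. Then $\tau(A)$ is the maximum of $a(A)$ over $B(\tau)\subseteq\N^E$, so $\tau$ is non-decreasing.
\end{proof}

In particular, the lemma recovers the theorem of~\cite{cms}. What we will need is the formula for the rank function.

\section{The Main Lemma}

Let $I=I_\rho$ have degree $d$. Fix distinct $e,f\in E$, and let $\varphi:E\to E'$ identify $e$ with $f$ and nothing else. Put $\ell=x_e-x_f$, so that $S'=S/\ell S$. We define the $S'$-module $N$ by the exact sequence
\begin{equation}\label{ses}
0\longrightarrow N\longrightarrow I/\ell I\longrightarrow I'\longrightarrow0.
\end{equation}
For $H\subseteq E\setminus\{e,f\}$, let $S_H=K[x_g:g\in H]$, and let $J_H\subseteq S_H$ be the polymatroidal ideal whose rank function is the restriction of $\rho$ to the subsets of $H$. (If $\rho(H)=0$, this is the unit ideal.) We regard $J_H$ as an $S'$-module on which the variables outside $H$ act by zero.

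\begin{lemma}\label{main}
As a graded $S'$-module, $N$ is a finite direct sum of modules $J_H$, each shifted so that its generators have degree $d$. Consequently $\Tor_i^{S'}(K,N)$ is concentrated in degree $d+i$ for every $i$.
\end{lemma}
\begin{proof}
Let $L=(I:x_e)\cap(I:x_f)$. We first show that $I\cap\ell S=\ell L$. The inclusion $\supseteq$ is clear. Since $I$ is a monomial ideal, the kernel $I\cap\ell S$ of $I\to S'$ is spanned by the differences $x^a-x^{a'}$ of monomials of $I$ with the same image. For such a pair, $a-a'$ is a multiple of $\one_{\{e\}}-\one_{\{f\}}$. The conditions in (\ref{member}) are linear, so every lattice point on the segment from $a$ to $a'$ is the exponent of a monomial of $I$. Hence $x^a-x^{a'}$ is, up to sign, a sum of differences $x_ex^b-x_fx^b$ with both terms in $I$. This proves the equality, and it gives
$$N=\ell L/\ell I\cong(L/I)(-1).$$

The space $L/I$ has as a basis the monomials $x^b\in L\setminus I$. Let $\mathcal D$ be the set of their exponents. If $b\in\mathcal D$, then $\max\delta_b\geq1$ because $x^b\notin I$, and $\max\delta_b\leq1$ because $x_ex^b\in I$. So by (\ref{step}),
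$$\mathcal D=\{b\in\N^E:\max\delta_b=1\text{ and }e,f\notin H(b)\}.$$
For $H\subseteq E\setminus\{e,f\}$ and $v\in\N^{E\setminus H}$, let $\mathcal D_{H,v}$ consist of those $b\in\mathcal D$ for which $H(b)=H$ and $b$ agrees with $v$ outside $H$. These sets are disjoint and cover $\mathcal D$. If $\mathcal D_{H,v}$ is non-empty, then the equation $\delta_b(H)=1$ reads
\begin{equation}\label{degree}
v(E\setminus H)=d-1-\rho(H).
\end{equation}
In particular only finitely many of them are non-empty.

Fix a non-empty $\mathcal D_{H,v}$ and an element $b_0$ of it. We claim that
\begin{equation}\label{piece}
\mathcal D_{H,v}=\{w+v: w\in\N^H,\ x^w\in J_H\}.
\end{equation}
Let $b=w+v$ with $w\in\N^H$. For $A\subseteq H$, equation (\ref{degree}) gives
$$\delta_b(A)=1+\rho(H)-\rho(A)-w(H\setminus A).$$
So $\delta_b(H)=1$, and by (\ref{member}) applied to $J_H$, we have $x^w\in J_H$ if and only if $\delta_b(A)\leq1$ for all $A\subseteq H$. This proves the inclusion $\subseteq$ in (\ref{piece}). Conversely, suppose that $x^w\in J_H$, and let $A\subseteq E$ be arbitrary. Then
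$$\delta_b(A)\leq\delta_b(A\cap H)+\delta_b(A\cup H)-\delta_b(H)\leq\delta_b(A\cup H)=\delta_{b_0}(A\cup H),$$
where the last equality holds because $b$ and $b_0$ agree outside $H$. The right-hand side is at most $1$. It is at most $0$ unless $A\subseteq H$, since $H=H(b_0)$. Therefore $\max\delta_b=1$ and $H(b)=H$, and (\ref{piece}) follows.

Now let $b\in\mathcal D_{H,v}$. If $g\notin H$, then $x_gx^b$ is zero in $L/I$, by (\ref{step}). If $g\in H$, then the exponent of $x_gx^b$ lies again in $\mathcal D_{H,v}$, by (\ref{piece}). So the monomials with exponents in $\mathcal D_{H,v}$ span a submodule of $L/I$ isomorphic to $J_H$, and $L/I$ is the direct sum of these submodules. By (\ref{degree}), their generators have degree $d-1$ in $L/I$, and hence degree $d$ in $N$.

Finally, $J_H$ has a linear resolution over $S_H$, by Proposition \ref{known}, part a). Tensoring it over $K$ with the Koszul resolution of $K$ in the remaining variables of $S'$, we get a linear resolution of $J_H$ over $S'$. This proves the last statement.
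\end{proof}

\section{Proofs of Theorems C, D, and E}

\subsection{Proof of Theorem E}

Up to a bijection, $\varphi$ is a composition of maps that each identify two elements. The intermediate ideals are polymatroidal by Proposition \ref{known}, part b), and $\varphi_*$ is compatible with composition. So we may assume that we are in the situation of Section 3.

The map $\varphi_*$ factors as
$$\Tor_i^S(K,I)\longrightarrow\Tor_i^{S'}(K,I/\ell I)\longrightarrow\Tor_i^{S'}(K,I').$$
The first arrow is an isomorphism. Indeed, replace $\xi_e$ by $\xi_e-\xi_f$ in the basis of $K^E$. The Koszul complex of $I$ then becomes the mapping cone of multiplication by $\ell$ on the Koszul complex of $I$ with respect to the $x_g$, $g\neq e$. Since $\ell$ is a non-zero-divisor on $I$, the projection from this cone to the cokernel is a quasi-isomorphism.

By (\ref{ses}), the cokernel of the second arrow embeds in $\Tor_{i-1}^{S'}(K,N)$ by a map that preserves degrees. That cokernel is concentrated in degree $d+i$, because $I'$ has a $d$-linear resolution. But $\Tor_{i-1}^{S'}(K,N)$ vanishes in degree $d+i$, by Lemma \ref{main}. So the cokernel is zero, and Theorem E is proved.

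\subsection{Proof of Theorem D}

Let $\rho_j$ be the rank function of $I_j$. Put $\widetilde E=E\times[k]$, with polynomial ring $\widetilde S=S\otimes_K\dots\otimes_KS$. The ideal
$$\widetilde I=I_1\otimes_K\dots\otimes_KI_k\subseteq\widetilde S$$
is polymatroidal: its rank function takes the value $\sum_j\rho_j(A_j)$ on the set $\bigcup_jA_j\times\{j\}$. The Koszul complex of $\widetilde I$ is the tensor product over $K$ of the Koszul complexes of the $I_j$. Hence
$$\Tor^{\widetilde S}(K,\widetilde I)=\Tor^S(K,I_1)\otimes_K\dots\otimes_K\Tor^S(K,I_k).$$
Let $\varphi:\widetilde E\to E$ be the projection. The image of $\widetilde I$ in $S$ is $I_1\cdots I_k$, and $\varphi_*$ sends $z_1\otimes\dots\otimes z_k$ to the product $z_1\cdots z_k$. So Theorem D is the special case of Theorem E given by $\widetilde I$ and $\varphi$.

\subsection{Proof of Theorem C}

Let $J$ be any polymatroidal ideal, of degree $m$. In total degree $m+i$ its Koszul complex vanishes in homological degree $i+1$. So, by Proposition \ref{known}, part a), $\Tor^S_i(K,J)$ is exactly the space of cycles in $J_m\otimes\bigwedge^iK^E$. We may therefore treat all the Tor spaces below as subspaces of the algebra $S\otimes_K\bigwedge K^E$, on which multiplication by a monomial is injective.

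Let $z\in\Tor_i^S(K,I_T)$ be non-zero of multidegree $a$, and let $x^b$ be a minimal generator of $I_{[k]\setminus T}$. Then $x^bz$ is a non-zero element of $\Tor_i^S(K,I_1\cdots I_k)$ of multidegree $a+b$. This proves the inclusion $\supseteq$.

Conversely, suppose that $\Tor_i^S(K,I_1\cdots I_k)_a\neq0$. By Theorem D there are multihomogeneous elements $z_j\in\Tor_{i_j}^S(K,I_j)$, with $\sum_ji_j=i$, whose product is non-zero and has multidegree $a$. At most $i$ of the $i_j$ are positive. Choose $T$ with $|T|=i$ that contains every $j$ with $i_j>0$. Then $\prod_{j\in T}z_j$ is a non-zero element of $\Tor_i^S(K,I_T)$, and each $z_j$ with $j\notin T$ is a scalar multiple of a minimal generator of $I_j$. Hence $x^a\in\HS_i(I_T)\cdot I_{[k]\setminus T}$, which proves Theorem C.

\section{Proofs of Theorems A and B}

In this section $I=I_\rho$ has degree $d\geq1$, we fix $i\geq1$, and $k_0=\min(i,d)$. Let $\tau_k$ be the Dilworth truncation of $k\rho+\gamma_i$. Since $I^k=I_{k\rho}$, Lemma \ref{shifts} says that $\HS_i(I^k)=I_{\tau_k}$ if $\tau_k(E)=kd+i$, and that $\HS_i(I^k)=0$ otherwise.

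\subsection{Proof of Theorem A}

Put $h(A)=\min(i,|A|-c(A))$. We claim that
\begin{equation}\label{formula}
\tau_k=k\rho+h\qquad\text{for all }k\geq k_0.
\end{equation}
Both sides vanish on the empty set, so let $A\neq\varnothing$. For a partition $A=A_1\sqcup\dots\sqcup A_p$, put $\varepsilon=\sum_j\rho(A_j)-\rho(A)$. This is a non-negative integer. By definition, $\tau_k(A)-k\rho(A)$ is the minimum over all partitions of
\begin{equation}\label{value}
k\varepsilon+\sum_{j=1}^p\min(i,|A_j|-1).
\end{equation}
For the partition with one block, (\ref{value}) is at most $i$. For a partition with $\varepsilon=0$ and $c(A)$ blocks, it is at most $|A|-c(A)$. So the minimum is at most $h(A)$.

It remains to show that (\ref{value}) is always at least $h(A)$. This is clear if some block has $|A_j|-1\geq i$. Otherwise (\ref{value}) equals $k\varepsilon+|A|-p$, and there are three cases.

Case (a): $\varepsilon=0$. Then $p\leq c(A)$, so the value is at least $|A|-c(A)$.

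Case (b): $\varepsilon\geq1$ and $k\geq i$. Since $p\leq|A|$, the value is at least $i$.

Case (c): $\varepsilon\geq1$ and $k\geq d$. Suppose that $p_0$ of the blocks have rank zero and $p_1$ have positive rank. As $\varepsilon\geq1$, we have $p_1\geq1$. Merging the blocks of positive rank into a single block gives a partition whose ranks add up to $\rho(A)$. Therefore $c(A)\geq p_0+1$. Also $p_1\leq\sum_j\rho(A_j)\leq d+\varepsilon$. Hence
$$p-c(A)\leq p_1-1\leq d+\varepsilon-1\leq d\varepsilon\leq k\varepsilon,$$
and the value is again at least $|A|-c(A)$.

This proves (\ref{formula}). It follows that, for $k\geq k_0$, we have $\tau_k(E)=kd+i$ exactly when $i\leq n-c(E)$. If this inequality fails, then $\HS_i(I^k)=\HS_i(I^{k+1})=0$. If it holds, then $\HS_i(I^k)=I_{k\rho+h}$, and by Proposition \ref{standard}, part b),
$$\HS_i(I^{k+1})=I_{\rho+\tau_k}=I\cdot\HS_i(I^k).$$
This concludes the proof of Theorem A.

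\subsection{Proof of Theorem B}

Write $J_k=\HS_i(I^k)$, where $k\geq k_0$. If $i>n-c(E)$, all these ideals are zero and there is nothing to prove. Otherwise $J_k$ is polymatroidal and $J_{k+1}=IJ_k$. So $J_{k+1}:I=J_k$, by Lemma \ref{cancel}. As in~\cite{hq}, this implies persistence. Namely, if $u_1,\dots,u_m$ generate $I$, then $s\mapsto(su_1,\dots,su_m)$ embeds $S/J_k$ in $(S/J_{k+1})^m$, and so $\Ass(S/J_k)\subseteq\Ass(S/J_{k+1})$.

For the last statement we determine the associated primes of any polymatroidal ideal $J=I_\sigma$. They have the form $\mathfrak p_D=(x_g:g\in D)$ with $D\neq\varnothing$. Let $J(D)\subseteq K[x_g:g\in D]$ be obtained from $J$ by setting the other variables equal to $1$. By (\ref{member}), it is the polymatroidal ideal with rank function
$$\sigma^D(A)=\sigma\bigl(A\cup(E\setminus D)\bigr)-\sigma(E\setminus D),\qquad A\subseteq D.$$
The prime $\mathfrak p_D$ is associated to $S/J$ if and only if there is a monomial $x^b\notin J(D)$ with $x_gx^b\in J(D)$ for all $g\in D$. By (\ref{member}) and (\ref{step}), applied to $J(D)$, this means that $\max\delta_b=1$ and $H(b)=\varnothing$. In other words, $b\in\N^D$ must satisfy
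\begin{equation}\label{socle}
b(D)=\sigma^D(D)-1\quad\text{and}\quad b(A)\leq\sigma^D(A)-1\text{ for all non-empty }A\subseteq D.
\end{equation}
If $|D|=1$, such a $b$ exists exactly when $\sigma^D(D)\geq1$. If $|D|\geq2$, every integer solution of (\ref{socle}) is non-negative. Applying Proposition \ref{standard}, parts a) and e), to $\sigma^D-1$, we see that a solution exists exactly when
\begin{equation}\label{criterion}
\sum_{j=1}^p\sigma^D(A_j)-\sigma^D(D)\geq p-1\quad\text{for every partition }D=A_1\sqcup\dots\sqcup A_p.
\end{equation}

Now take $\sigma=\tau_k=\tau_{k_0}+(k-k_0)\rho$. Both $\tau_{k_0}$ and $\rho$ are rank functions. So $\sigma^D(D)$ and the left-hand side of (\ref{criterion}) each have the form $\alpha+(k-k_0)\beta$, with non-negative integers $\alpha$ and $\beta$ that do not depend on $k$. They are compared with $1$ and with $p-1$, respectively, and both of these numbers are at most $n-1$. (Here $n\geq2$, because $1\leq i\leq n-c(E)$.) If $\beta=0$, the comparison does not depend on $k$. If $\beta\geq1$, it holds as soon as $k-k_0\geq n-1$. Thus $\Ass(S/J_k)$ is constant for $k\geq k_0+n-1$, and Theorem B is proved.

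\subsection{}\label{sharp}
We end with examples showing that $k_0=\min(i,d)$ is best possible. Suppose first that $d\leq i$. Take $n=i+1$, split $E$ into $d+1$ non-empty classes, and let $\rho(A)$ be the minimum of $d$ and the number of classes that meet $A$. This is the matroid obtained from a circuit with $d+1$ elements by adding parallel elements. It is connected, so $c(E)=1$, and $\HS_i(I^d)\neq0$ by Theorem A. On the other hand, the partition of $E$ into its classes gives
$$\tau_k(E)\leq k(d+1)+(i+1)-(d+1)=kd+i+(k-d).$$
Hence $\HS_i(I^k)=0$ for all $k<d$. For $k=k_0-1$ we thus have $\HS_i(I^{k+1})\neq I\cdot\HS_i(I^k)$, and the zero prime is associated to $S/\HS_i(I^k)$ but not to $S/\HS_i(I^{k+1})$.

If $d>i$, take the ideal of degree $i$ just constructed and multiply it by a monomial of degree $d-i$. This changes the resolutions of the powers only by a shift, so the same conclusions hold with $k_0=i$.

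\end{document}
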